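\documentclass[aps,pra,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spin instability of a spinor Bose-Einstein condensate flowing past a spin-independent obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polar $F=1$ condensate has two speeds of sound, but simulations of its flow past a spin-independent obstacle have found the lower one, that of spin sound, to be inactive. We show that in one dimension it is activated by a symmetry-breaking instability. For every localized repulsive obstacle, the steady flow loses linear stability at a speed strictly below both the speed of spin sound and the threshold for soliton emission. For weak spin-dependent interactions the instability persists up to the latter threshold, with at most finitely many exceptional speeds. This includes the range in which the flow is faster than spin sound everywhere. For weak obstacles we obtain the growth rate in closed form. It is cubic in the obstacle strength, and is therefore missed by linear response theory.
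\end{abstract}

\maketitle

\section{Introduction}

Dragging a laser beam through a Bose-Einstein condensate (BEC) is one of the most direct tests of its superfluidity. In a one-component, one-dimensional (1D) condensate, a steady flow exists up to an obstacle-dependent speed $s_c$, beyond which dark solitons are emitted \cite{hakim}; see Refs.~\cite{maris,arcoya} for rigorous existence results. Mixtures \cite{susanto} and spinor condensates \cite{ho,ohmi} also carry spin waves. These are typically much slower than density waves, so one may expect them to limit the superflow.

This question was raised for $F=1$ condensates by Rodrigues \emph{et al.}~\cite{rod}. They identified two sound speeds $c_1<c_2$, observed numerically that nothing happens when the defect crosses $c_1$, and left the explanation open. Spin waves were likewise absent in simulations of mixtures flowing past a non-polarized obstacle \cite{kk}, and later work has concentrated on spin-dependent obstacles \cite{jung,kim,larre}. In particular, for two-dimensional mixtures, Ref.~\cite{larre} finds that the spin contribution to the drag vanishes in linear response when the obstacle is spin independent, and obtains critical speeds for wide obstacles in the hydraulic approximation. The tunneling of spin waves through a barrier in a polar superflow was studied in Ref.~\cite{wko}.

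A related line of work concerns black-hole lasers, in which a finite supersonic region between two sonic horizons makes a flow unstable \cite{corley}. This mechanism has been linked to the scalar threshold $s_c$ \cite{finazzi}, and has been seen numerically in the spin modes of a coherently coupled mixture \cite{butera}. It does not cover speeds above $c_1$, where the flow is supersonic for spin waves everywhere and has no horizon.

In this paper, we show that the first critical speed is active in the 1D polar model of Ref.~\cite{rod}. The obstacle does not force spin waves, but it amplifies them. We locate the onset of this instability for obstacles of arbitrary strength and width. Our main result is that, for weak spin-dependent interactions or weak obstacles, it continues through $c_1$ and into the range between the two sound speeds. There the density dip traps a spin wave of negative energy, which grows by radiating waves of positive energy. That such modes can destabilize a Hamiltonian system is well known \cite{cpv}, and weak oscillatory instabilities of forced flows are known for the Korteweg-de Vries equation \cite{camassa}. What we prove is that the trapped mode is present in this flow and that it does radiate.

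Section II sets up the model and states the results. Section III derives them, first below and then above $c_1$. Section IV discusses their limits and some open problems.

\section{Model and its analysis}

We use the normalized Gross-Pitaevskii (GP) equations of Ref.~\cite{rod}, without the trap and in the frame of the defect. In the Cartesian spin basis \cite{ohmi}, they read
\begin{equation}
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+V+(1+r)|\Psi|^2\right]\Psi-r(\Psi\cdot\Psi)\Psi^*,
\label{gp}
\end{equation}
where $\Psi\in\mathbb C^3$ and $\Psi\cdot\Psi=\psi_0^2-2\psi_{+1}\psi_{-1}$. The potential $V(x)\ge0$ is continuous, exponentially decaying and not identically zero. The density at infinity is scaled to one. In the polar case, $0<r<1$, the sound speeds are $c_1=\sqrt r$ and $c_2=1$; for $^{23}$Na, $r=0.0314$.

For any real unit vector $\mathbf d$, the ansatz $\Psi=\psi\,\mathbf d$ reduces Eq.~(\ref{gp}) exactly to the scalar GP equation, in which $r$ does not appear. The polar states of Ref.~\cite{rod} have this form. This explains the locking of the components observed there, and it shows that locked initial data cannot detect $c_1$. The real issue is whether the locking is stable.

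For ferromagnetic states the answer is elementary. Take the quantization axis along the background spin. Conservation of particle number and magnetization makes $\int(|\psi_0|^2+2|\psi_{-1}|^2)$ constant, in any dimension and at any speed, so departures from locking never grow. We therefore consider polar states from now on.

\subsection{The steady flow}

A steady flow of speed $s$ is $\psi=R(x)e^{i\theta(x)-i(1+s^2/2)t}$, with density $n=R^2$, current $n\theta'=s$, and
\begin{equation}
-\tfrac12R''+VR+f_s(R)=0,\qquad f_s(R)=R^3-R+\tfrac12s^2(R^{-3}-R),\qquad R(\pm\infty)=1 .
\label{steady}
\end{equation}
We need some properties of Hakim's branch of solutions \cite{hakim}. They follow from the standard continuation method for convex nonlinearities \cite{cr}. Define
\begin{equation}
Q_{r,s}[b]=\int\left[\tfrac12nb'^2+2\left(rn^2-\frac{s^2}{n}\right)b^2\right]dx ,
\label{Q}
\end{equation}
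where $n$ is the density at speed $s$. The linearization $\mathcal D_s=-\frac12\partial_x^2+V+f_s'(R)$ of Eq.~(\ref{steady}) satisfies $\langle Rb,\mathcal D_sRb\rangle=Q_{1,s}[b]$. It is thus strictly positive for the ground state at $s=0$. Let $[0,s_c)$ be the maximal interval on which this state continues with $\mathcal D_s$ strictly positive.

The essential spectrum of $\mathcal D_s$ starts at $2(1-s^2)$, so $s_c\le1$. The maximum principle gives $R<1$. Since $\mathcal D_s^{-1}$ preserves positivity,
\begin{equation}
\partial_sR=-s\,\mathcal D_s^{-1}(R^{-3}-R)\le0 .
\label{mono}
\end{equation}

The branch has a regular end point. Indeed, $R''\ge-2$ and $0<R<1$ imply $|R'|\le2$. Integrating Eq.~(\ref{steady}) bounds $s^2\int R^{-3}$ on unit intervals, so $R$ stays away from zero. For $\zeta=1-R$ we have $f_s(R)+f_s'(R)\zeta\le-\zeta^2$, and hence $0\le\langle\zeta,\mathcal D_s\zeta\rangle\le\int(V-\zeta^3)$. The monotone limit at $s_c$ therefore solves Eq.~(\ref{steady}), including the condition at infinity. If $s_c$ were $1$, this bounded solution would be convex, because $f_1\ge0$, which is impossible. Thus $s_c<1$, and $\zeta$ decays exponentially.

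By maximality, zero is the lowest eigenvalue of $\mathcal D_{s_c}$. Its eigenfunction is positive, and so is not orthogonal to $\partial_sf_s>0$. By the implicit function theorem, the whole branch $0\le s\le s_c$ is a compact analytic arc in a space with a small exponential weight. On it, $n\ge n_{\min}>0$.

\subsection{Spin perturbations and main results}

Let $\Psi=\psi\,(\mathbf d+w\,\mathbf d_\perp)$, where $\mathbf d_\perp$ is a real unit vector orthogonal to $\mathbf d$. To first order,
\begin{equation}
i(nw_t+sw_x)=-\tfrac12(nw_x)_x+rn^2(w-w^*).
\label{lin}
\end{equation}
With $w=a+ib$, the field $a$ is a rotation angle of $\mathbf d$, and $2nb$ is the magnetization. Perturbations along $\mathbf d$ obey the same equation with $r=1$, after multiplication by $i$ (cf.\ Ref.~\cite{wko}). We call the flow \emph{unstable} if there is a solution
\begin{equation}
w=u(x)e^{-i\omega t}+v^*(x)e^{i\omega^*t},\qquad \gamma={\rm Im}\,\omega>0,
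\label{mode}
\end{equation}
with square-integrable $u$ and $v$. We will establish the following.

\begin{itemize}
\item[(I)] \emph{Onset.} For every obstacle and every $0<r<1$, there is a speed $s_*$ with
\begin{equation}
\sqrt r\,s_c\le s_*<\min(c_1,s_c)
\label{bounds}
\end{equation}
such that the flow has no growing mode for $s\le s_*$, and is unstable on an interval immediately above $s_*$.

\item[(II)] \emph{Obstacles of arbitrary strength.} For every obstacle there are $s_0,r_0>0$ with the following properties. For $0<r<r_0$ we have $c_1<s_0<s_c$. The flow is unstable for every $s\in(s_*,s_0]$, and for all but finitely many $s\in(s_*,s_c]$.

\item[(III)] \emph{Weak obstacles.} Fix $0<r<1$ and $c_1<\bar s<1$. Let $V=V_0W(x)$, where the Fourier transform $\hat W(q)=\int We^{iqx}dx$ has no real zeros, as for the Gaussian defect of Ref.~\cite{rod}. For small $V_0$, the flow is unstable for every $s\in(s_*,\bar s]$. At fixed $s\in(c_1,\bar s]$ it has a mode with growth rate
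\begin{equation}
\gamma=r^2s\,\frac{C(1+2C^2)}{4C^2-1}\,\hat\eta(0)\sum_\pm\left[\frac{(1\mp C)(2\mp C)}{2C\mp1}\right]^2|\hat\eta(sq_\pm)|^2+O(V_0^4),
\label{rate}
\end{equation}
where
\begin{equation}
C=\frac12\Big(1+\sqrt{1+8r/s^2}\Big)^{1/2},\qquad q_\pm=2\sqrt{1-C^2}\,(2C\mp1),\qquad \hat\eta(q)=\frac{\hat V(q)}{1-s^2+q^2/4}.
\label{defs}
\end{equation}
\end{itemize}

\section{Results of the Stability Analysis}

\subsection{Subsonic setting}

In terms of $m=nb$ and $j=a_x$, Eq.~(\ref{lin}) takes the Hamiltonian form
\begin{equation}
m_t=\tfrac12\partial_x\frac{\delta\mathcal H}{\delta j},\qquad j_t=\tfrac12\partial_x\frac{\delta\mathcal H}{\delta m},\qquad
\mathcal H=\tfrac12\int n\Big(j-\frac{2sb}{n}\Big)^2dx+Q_{r,s}[b],
\label{ham}
\end{equation}
on $H^1\times L^2$. A growing mode must have $\mathcal H=0$, since $\mathcal H$ is conserved. If $Q_{r,s}\ge0$, such a mode would lie in the kernel of $\mathcal H$ and be stationary, so there is none. Taking $r=1$, we see that density perturbations have no growing mode anywhere on the branch.

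For $s<c_1$, the Sturm-Liouville operator of $Q_{r,s}$ has essential spectrum $[2(r-s^2),\infty)$. Its eigenvalues below this are simple and, by Eq.~(\ref{mono}), strictly decreasing in $s$. Equation (\ref{mono}) also gives
\begin{equation}
Q_{r,s}\ge r\,Q_{1,s/\sqrt r}>0\qquad\text{for } s<\sqrt r\,s_c .
\end{equation}
On the other hand, $Q_{r,s}$ takes negative values at $s=\min(c_1,s_c)$. At $s=s_c$, test it on the null vector of $Q_{1,s_c}$. At $s=c_1$, the potential $2r(n^2-1/n)$ is negative, and a sufficiently wide test function works. The lowest eigenvalue therefore crosses zero at a unique speed $s_*$, which satisfies Eq.~(\ref{bounds}). Just above $s_*$, $\mathcal H$ is nondegenerate and has exactly one negative direction.

We now use a consequence of the index theorem of Lin and Zeng \cite{lz}. Consider $U_t=\mathcal JLU$ on a real Hilbert space, with $\mathcal J$ anti-self-dual and injective, and $L$ bounded and symmetric. Suppose that the form of $L$ is negative definite on a subspace of finite odd dimension and coercive on a complement. Then $\mathcal JL$ has a positive real eigenvalue. This applies to Eq.~(\ref{ham}) and proves (I).

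Next we show that for slow or weak defects there is no second crossing. If $b(0)=0$, then $b(x)^2\le|x|\,n_{\min}^{-1}\int nb'^2$. Also, $rn^2-s^2/n=(r-s^2)n^2-s^2(1/n-n^2)$. For $s<c_1$, the form $Q_{r,s}$ is therefore coercive on a subspace of codimension one whenever
\begin{equation}
4s^2\int|x|\,(1/n-n^2)\,dx<n_{\min}.
\label{barg}
\end{equation}
Hence the flow is unstable at every $s\in(s_*,c_1)$ at which Eq.~(\ref{barg}) holds.

The onset has a simple description. With $dy=dx/n$, we have $Q_{r,s}=\frac12\int[b_y^2+4(rn^3-s^2)b^2]dy$. Thus $4(r-s_*^2)$ is the ground-state binding energy of $-\partial_y^2-4r(1-n^3)$. As $r\to0$ or $V_0\to0$, the shallow-well formula \cite{simon} gives
\begin{equation}
c_1-s_*\simeq\tfrac12c_1^3\ell^2,\qquad \ell=\int(1/n-n^2)\,dx .
\label{onset}
\end{equation}

\subsection{Equation for the trapped mode}

For $s>c_1$, $\mathcal H$ has infinitely many negative directions, and the index theorem no longer applies. For $s\ge c_1$ we construct the growing mode directly, as a bifurcation from a band edge, in the spirit of Ref.~\cite{ks}.

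Measure lengths in units of $1/s$ and times in units of $1/s^2$, and put $c=c_1/s\in[0,1]$. In these units we assume that
\begin{equation}
n_{\min}\le n\le1,\qquad 0<\epsilon\equiv\int e^{\alpha|x|}(1-n)\,dx\le K\int(1-n)\,dx ,
\label{hyp}
\end{equation}
where $n_{\min},\alpha,K>0$ are fixed and $\epsilon$ is small. This allows a dip that is shallow, or one that is deep but narrow. We write $X\asymp\epsilon$ if $X/\epsilon$ lies between two positive constants.

For the mode (\ref{mode}), the vector $Y=(u,v,-inu',-inv')^T$ satisfies
\begin{equation}
\mathsf JY'=i\mathsf H(n)Y,\qquad
\mathsf J=\begin{pmatrix}\tau_z&\frac12I\\ \frac12I&0\end{pmatrix},\qquad
\mathsf H(n)=\begin{pmatrix}\omega n\tau_z-c^2n^2(I-\tau_x)&0\\0&\frac1{2n}I\end{pmatrix},
\label{sys}
\end{equation}
where $\tau_{x,z}$ are Pauli matrices. It follows that
\begin{equation}
(Y^\dagger\mathsf JY)'=-2\gamma\rho,\qquad \rho=n(|u|^2-|v|^2).
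\label{flux}
\end{equation}

\emph{Plane waves.} Let $A=\mathsf J^{-1}\mathsf H(1)$. For $n=1$ there are solutions $Ee^{ikx}$ with
\begin{equation}
\omega=k(1+\sigma),\qquad\sigma^2=c^2+\tfrac14k^2,\qquad
E=\left(\sigma+\tfrac k2,\ \sigma-\tfrac k2,\ k(\sigma+\tfrac k2),\ k(\sigma-\tfrac k2)\right)^T .
\end{equation}
For real $k$ their norm density is $\rho=2\sigma k$. Since $\mathsf J$ and $\mathsf H$ are symmetric, waves with the same $\omega$ and different $k$ obey $E_l^T\mathsf JE_j=0$. Moreover,
\begin{equation}
E^T\mathsf JE=k\Delta,\qquad\Delta=2(2\sigma^2+\sigma-c^2).
\end{equation}

Let $\beta(k)=\sqrt{c^2+k^2/4}$. The branch $\sigma=-\beta$ has frequency $\Omega(k)=k(1-\beta)$ and group velocity $\Omega'=-\Delta/(2\beta)$. The latter vanishes at $\beta=C^2$, where $C^2\in[\frac12,1]$ is given by Eq.~(\ref{defs}). With $S=\sqrt{1-C^2}$, this band edge has
\begin{equation}
c^2=C^2(2C^2-1),\qquad k_e=2SC,\qquad\Omega(k_e)=2S^3C .
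\end{equation}
At this frequency $k_e$ is a double root of the quartic $(\omega-k)^2=c^2k^2+k^4/4$. The other two roots, and their fluxes $J_\pm=k_\pm\Delta_\pm$, are
\begin{equation}
k_\pm=2S(\pm1-C),\quad\sigma_\pm=\pm C-S^2,\quad\Delta_\pm=2(1\pm C)(2C\mp1)^2,\quad J_\pm=\pm4S^3(2C\mp1)^2 .
\label{pm}
\end{equation}
Note that $k_e-k_\pm=q_\pm$.

We take as spectral parameter a complex $k$ in a disc of small fixed radius about $k_e$, and set $\omega=\Omega(k)$. Wave 1 has $k_1=k$ and $\sigma_1=-\beta(k)$. Wave 2 is the solution of $k_2[1+\beta(k_2)]=\omega$ near $k_+$. Both depend analytically on $k$, and $\Delta_2$ is bounded away from zero, uniformly in $c\in[0,1]$. We choose the disc so that all four roots have imaginary parts at most $\alpha/8$ in modulus. Then $\|e^{iAx}\|=O(e^{\alpha|x|/4})$.

\emph{Matching across the defect.} Put $P=\mathsf H(n)-\mathsf H(1)=O(1-n)$. The vector $e^{-iAx}Y$ solves a linear system whose coefficient has $L^1$ norm $O(\epsilon)$. By iteration it has limits $Y^\pm$ at $\pm\infty$, and for $|Y^+|=O(1)$,
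\begin{equation}
Y^--Y^+=O(\epsilon),\qquad Y=e^{iAx}Y^\pm+O(\epsilon e^{-\alpha|x|/4})\quad\text{for }\pm x\ge0 .
\label{asym}
\end{equation}
For each plane wave $l$, Eq.~(\ref{sys}) gives the exact relation
\begin{equation}
E_l^T\mathsf J(Y^+-Y^-)=i\int e^{-ik_lx}E_l^TPY\,dx .
\label{jump}
\end{equation}
Because $\omega=k_j(1+\sigma_j)$, the vector $PE_j$ equals $k_j$ times an analytic vector of size $O(1-n)$. Direct multiplication gives $E_l^TPE_j=k_lk_j\Pi_{lj}$, with
\begin{equation}
\Pi_{lj}=\Big(\frac1n-1\Big)\Big(\sigma_l\sigma_j+\frac{k_lk_j}4\Big)+c^2(1-n^2)-(1-n)(\sigma_l+\sigma_l^2+\sigma_j+\sigma_j^2).
\label{Pi}
\end{equation}
Let $Y_j$ be the solution with $Y_j^+=E_j$. Every higher term in the iteration for $E_l^TPY_j$ begins with $E_l^TP$ and ends with $PE_j$. Hence
\begin{equation}
\int e^{-ik_lx}E_l^TPY_j\,dx=k_lk_jG_{lj},\qquad G_{lj}=\int\Pi_{lj}e^{i(k_j-k_l)x}dx+O(\epsilon^2),
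\end{equation}
where $G_{lj}$ is analytic in $k$ for $l,j\in\{1,2\}$. Extracting these factors of $k$ exactly is what allows us to reach the sonic point $k_e=0$.

We seek $Y=Y_1+T_+Y_2$ containing neither wave 1 nor wave 2 at $-\infty$, that is, with $E_{1,2}^T\mathsf JY^-=0$. By Eq.~(\ref{jump}), it suffices that
\begin{equation}
T_+=\frac{ikG_{21}}{\Delta_2-ik_2G_{22}},\qquad
\Delta_1=ik\left[G_{11}+\frac{ik_2G_{12}G_{21}}{\Delta_2-ik_2G_{22}}\right].
\label{match}
\end{equation}
Now $\Delta_1=(k^2-k_e^2)\,d(k)$, where $d=(2\beta+2C^2-1)/(2\beta+2C^2)$. The second equation thus becomes
\begin{equation}
k^2-k_e^2=2ik\,\Phi(k),\qquad\Phi=\Phi_1+O(\epsilon^2),\qquad\Phi_1(k)=\frac1{2d}\int\Pi_{11}\,dx .
\label{sec}
\end{equation}
Here $\Phi$ is analytic and $O(\epsilon)$, while $\Phi_1$ is even, and real for real $k$. Its value at the edge is
\begin{equation}
\kappa=\Phi_1(k_e)=\frac{2C^4}{4C^2-1}\int\left[\frac1n-1+(2C^2-1)(1-n^2)+2S^2(1-n)\right]dx\asymp\epsilon .
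\label{kappa}
\end{equation}
All terms are nonnegative, and the lower bound follows from Eq.~(\ref{hyp}).

\emph{A root of Eq.~(\ref{sec}) with ${\rm Im}\,k>0$ and $\gamma>0$ gives a growing mode.} To see this, note that for $\gamma>0$ the quartic has no real root. By continuity from large imaginary $\omega$, it has two roots in each half-plane. Since ${\rm Im}\,k_2$ has the sign of $\gamma$, and $k_2\ne k_1$, the upper roots are $k_1$ and $k_2$. Thus $Y^+$ and $Y^-$ belong to the spectral subspaces of the upper and lower roots, respectively. By Eq.~(\ref{asym}), $Y$ decays exponentially at both ends.

\subsection{Sonic setting}

Let $1-\delta\le c\le1$ with $\delta$ small, so that $k_e$ is small. Write $k=iz$ and $\phi(z)=\Phi(iz)$. The symmetry $(u,v,\omega,k)\to(v^*,u^*,-\omega^*,-k^*)$ of the construction shows that $\phi$ is real for real $z$. Equation (\ref{sec}) reads
\begin{equation}
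z^2+k_e^2=2z\phi(z).
\label{sonic}
\end{equation}
By Rouch\'e's theorem it has two roots of size $O(k_e+\epsilon)$. In that region $\phi=\kappa[1+o(1)]$, where $o(1)$ refers to $\delta,\epsilon\to0$. Since $\phi(0)\ne0$, at least one root $z$ is nonzero.

If $z$ is real, Eq.~(\ref{sonic}) forces $z>0$. Then $\gamma=z\big(1-\sqrt{c^2-z^2/4}\big)>0$.

If $z=\xi+i\nu$ with $\nu\ne0$, we divide Eq.~(\ref{sonic}) by $z$ to obtain
\begin{equation}
\xi\left(1+k_e^2/|z|^2\right)=2\,{\rm Re}\,\phi,\qquad\nu\left(1-k_e^2/|z|^2\right)=2\,{\rm Im}\,\phi .
\end{equation}
The first equation gives $0<\xi=O(\epsilon)$. The imaginary part of $\Phi_1(iz)$ vanishes on both axes, so it is $O(\epsilon\xi\nu)$. That of the remainder vanishes on the real axis, so it is $O(\epsilon^2\nu)$. The second equation therefore gives $k_e^2=|z|^2[1+O(\epsilon^2)]$. Consequently, $\xi=\kappa[1+o(1)]$ and $k_e^2-\nu^2=\xi^2[1+o(1)]$. We also have $\Omega'(\nu)=[\frac38+o(1)](k_e^2-\nu^2)$ and $\Omega'''(\nu)=-\frac34+o(1)$. Hence
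\begin{equation}
\gamma={\rm Im}\,\Omega(-\nu+i\xi)=\xi\,\Omega'(\nu)-\tfrac16\xi^3\Omega'''(\nu)+O(\xi^5)=\tfrac12\kappa^3[1+o(1)]>0 .
\label{half}
\end{equation}

In both cases ${\rm Im}\,k>0$ and $\gamma>0$. We can therefore fix $\delta>0$ so that, for small $\epsilon$, the flow is unstable for all $c\in[1-\delta,1]$.

Exactly at $s=c_1$ the root is $z\simeq2\kappa$, and $\gamma\simeq\kappa^3$. In the original units this is $\gamma\simeq\frac8{27}c_1^5\ell^3$, with $\ell$ as in Eq.~(\ref{onset}).

\subsection{Supersonic setting}

Now let $0\le c\le1-\delta$, for any fixed $\delta>0$. Then $k_e$, $k_\pm$, $J_\pm$ and $\Omega''(k_e)$ are bounded away from zero. Equation (\ref{sec}) has a simple root
\begin{equation}
k=k_e+i\kappa+O(\epsilon^2),\qquad\omega=\Omega(k_e)+O(\epsilon^2).
\end{equation}
The other wavenumbers are $k_2=k_++O(\epsilon^2)$, $k_3=k_e-i\kappa+O(\epsilon^2)$ and $k_4=k_-+O(\epsilon^2)$. By Eq.~(\ref{asym}),
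\begin{equation}
Y^+=E_1+T_+E_2,\qquad Y^-=[1+O(\epsilon)]E_3+T_-E_4 .
\end{equation}
The solution is a trapped wave with envelope close to $e^{-\kappa|x|}$, together with one outgoing wave on each side.

Equation (\ref{match}), and Eq.~(\ref{jump}) with $l=4$, give $J_\pm T_\pm=\pm iM_\pm+O(\epsilon^2)$. Here, on inserting Eq.~(\ref{pm}) into Eq.~(\ref{Pi}),
\begin{equation}
M_\pm=c^2k_ek_\pm\int\left[n(1-n)\mp\frac1C\Big(\frac1n-n\Big)\right]e^{iq_\pm x}dx .
\label{M}
\end{equation}
The error is in fact $O(c^2\epsilon^2)$. Indeed, the construction is analytic in $c^2$ near zero, with uniform bounds. At $c=0$ the equations for $u$ and $v$ decouple, waves 1 and 3 have $u=0$, and waves 2 and 4 have $v=0$, so that $T_\pm=0$.

To find $\gamma$, integrate Eq.~(\ref{flux}) over $[-X,X]$. Subtract the same identity, with $n=1$, for the wave $T_+E_2e^{ik_2x}$ on $[0,X]$ and for the wave $T_-E_4e^{ik_4x}$ on $[-X,0]$. The rest of $Y$ decays at a rate larger than $|{\rm Im}\,k_{2,4}|$, so the terms at $\pm X$ cancel as $X\to\infty$, whatever the sign of $\gamma$. This leaves the exact balance
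\begin{equation}
2\gamma N=|T_+|^2E_2^\dagger\mathsf JE_2-|T_-|^2E_4^\dagger\mathsf JE_4,\qquad N=-\int(\rho-\rho_{\rm out})\,dx,
\label{balance}
\end{equation}
where $\rho_{\rm out}$ is the norm density of the subtracted waves.

Both terms on the right contribute nonnegatively, since $J_+>0>J_-$. The trapped wave has negative norm and contributes $2C^2k_e/\kappa+O(1)$ to $N$. By Eq.~(\ref{asym}) and $T_\pm=O(\epsilon)$, all other contributions are $O(1)$. Therefore
\begin{equation}
\gamma=\frac{\kappa\,[1+O(\epsilon)]}{4C^2k_e}\sum_\pm\frac{|M_\pm+O(c^2\epsilon^2)|^2}{|J_\pm|}.
\label{gen}
\end{equation}
We apply this in two cases.

\emph{Weak defects.} For $V=V_0W$ with $V_0$ small, the implicit function theorem applied to Eq.~(\ref{steady}) gives $s_c>\bar s$ and $1-n=\eta+O(V_0^2)$. This holds in an exponentially weighted norm, uniformly for $s\le\bar s$. In the original units, $-\frac14\eta''+(1-s^2)\eta=V$. Thus Eq.~(\ref{barg}) holds, and Eq.~(\ref{hyp}) holds for $c_1\le s\le\bar s$ with $\epsilon\asymp V_0$. Sections III~A and III~C give instability for $s_*<s\le c_1/(1-\delta)$. For the remaining speeds,
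\begin{equation}
\kappa=\frac{2C^4(1+2C^2)}{4C^2-1}\,s\hat\eta(0)+O(V_0^2),\qquad
M_\pm=c^2k_ek_\pm\Big(1\mp\frac2C\Big)s\hat\eta(sq_\pm)+O(V_0^2).
\end{equation}
Since $\hat W$ has no zeros, $|M_\pm|\asymp V_0$ uniformly, and so $\gamma>0$. Substituting into Eq.~(\ref{gen}) and restoring the factor $s^2$ from the unit of time gives Eq.~(\ref{rate}). This proves (III). As a check, the limit $C\to1$ of the leading term in Eq.~(\ref{rate}) agrees with Eq.~(\ref{half}), which was obtained without the flux balance.

\emph{Slow defects.} Fix any obstacle and let $s$ be small. By Eq.~(\ref{mono}), $n$ lies between the profiles at $s=0$ and $s=s_c$. Hence Eqs.~(\ref{barg}) and (\ref{hyp}) hold, with $\epsilon\asymp s$. In the rescaled variable the dip has width $O(s)$, so the exponential in Eq.~(\ref{M}) can be replaced by $1$ with an error $O(s^2)$ in the integral. For the lower sign, the bracket in Eq.~(\ref{M}) is at least $1-n$. Thus $|M_-|\asymp c^2\epsilon$, and Eq.~(\ref{gen}) gives $\gamma>0$ for all $0<c\le1-\delta$. Together with Secs.~III~A and III~C, this yields $s_0\in(0,s_c)$, independent of $r$, such that the flow is unstable for all $s_*<s\le s_0$.

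\subsection{Continuation to the soliton threshold}

It remains to treat $s_0\le s\le s_c$, where $\epsilon$ need not be small. We return to the original units and use $r$ as the small parameter. At $r=0$, the mode equations decouple into
\begin{equation}
h(\psi u)=(\tfrac12s^2+\omega)\psi u,\qquad h(\psi^*v)=(\tfrac12s^2-\omega)\psi^*v,\qquad h=-\tfrac12\partial_x^2+V+n-1,
\end{equation}
where now $\psi=Re^{i\theta}$. By Eq.~(\ref{steady}),
\begin{equation}
\langle Rb,hRb\rangle=\tfrac12\int\left[nb'^2-s^2(1/n-n)b^2\right]dx .
\end{equation}
Since $n<1$, a wide test function makes this negative. So for every $s>0$, $h$ has a real normalized ground state $f$ of energy $-B<0$. At $s=s_0$ this is its only bound state, by the argument leading to Eq.~(\ref{barg}).

Consider $\omega$ near $\frac12s^2+B$ and small $r$. The four wavenumbers are simple: $k_{1,3}$ are near $s\pm i\sqrt{2B}$, and $k_{2,4}$ are near $-s\pm p$, where $p^2=2(s^2+B)$. The coefficients of the system converge exponentially at infinity. The gap lemma \cite{gz,ks} therefore provides solutions asymptotic to waves 1 and 2 at $+\infty$, and to waves 3 and 4 at $-\infty$. Their relative errors decay exponentially, and they are locally analytic in $\omega$, $r$ and the position on the branch. Let $\mathcal E$ be the determinant of these four solutions at $x=0$.

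At $r=0$, $\mathcal E$ is a nonzero multiple of a product of two Wronskians of Jost solutions of $h$. The one for $u$ is taken at the positive energy $p^2/2$, and does not vanish. The one for $v$ has a simple zero at the eigenvalue $-B$. The arc $s_0\le s\le s_c$ is compact. Hence there is $r_0>0$ such that, for $r<r_0$, $\mathcal E$ has a unique nearby zero $\omega(s,r)$, which is analytic along the whole arc.

The corresponding solution again consists of two outgoing waves and an exponentially localized part, so Eq.~(\ref{balance}) applies. As $r\to0$, we have $N\to\int f^2=1$ uniformly. After reducing $r_0$, it follows that $\gamma(s,r)\ge0$ on the whole arc. Wherever $\gamma>0$, the outgoing waves decay and the solution is a growing mode.

Finally, at $s=s_0$ the frequency constructed in Sec.~III~D is continuous in $r$. At $r=0$ it corresponds to a bound state of $h$, which must be $f$. By uniqueness it equals $\omega(s_0,r)$ for small $r$, and therefore $\gamma(s_0,r)>0$ for $r>0$. A real-analytic function on a compact arc that is not identically zero has finitely many zeros. This proves (II).

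The growth rate in this range follows from the same balance. To first order, $(h-p^2/2)(\psi u)=r\psi^2f$. Solving with the outgoing Green function and using Eq.~(\ref{balance}), we obtain
\begin{equation}
\gamma=\frac{r^2}{2p}\sum_\pm\left|\int g_\pm\psi^2f\,dx\right|^2+O(r^3),
\end{equation}
where $g_\pm$ are the scattering states of $h$ at energy $p^2/2$ with unit incoming amplitude. This is a golden rule for a spin-changing collision of two condensate atoms, each of energy $s^2/2$. One atom falls into the bound state, and the other escapes with energy $s^2+B$.

\section{Conclusions and Future Challenges}

We have shown that the spin degree of freedom limits the flow of a 1D polar condensate even when the obstacle does not couple to spin. For $0<r<1$, the soliton threshold $s_c$ is never the stability threshold. For the $^{23}$Na example of Ref.~\cite{rod}, identifying $s_c$ with the value $0.329$ reported there, Eq.~(\ref{bounds}) places the onset between $0.058$ and $c_1\approx0.177$. For weak spin-dependent interactions or weak obstacles, the instability extends through $c_1$ into the range between the two sound speeds.

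These findings are consistent with the earlier simulations, since locked initial data contain no seed and the rates found above are of order $r^2$ or smaller. They also hold for balanced symmetric mixtures with $g_{12}/g=(1-r)/(1+r)$, which are the case $\psi_0=0$ of Eq.~(\ref{gp}).

Our results concern linear stability in an untrapped system without Zeeman terms. Statement (I) needs no small parameter, but we have not quantified how small $r$ or $V_0$ must be in (II) and (III). We therefore do not claim that they cover the particular run at $s=0.325$ in Ref.~\cite{rod}. Removing these restrictions, and deciding whether the exceptional speeds in (II) ever occur, are natural next steps. It would also be interesting to determine how the instability saturates, and whether it survives for obstacles of finite size in two and three dimensions.

\end{document}
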